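\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qu}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Haar}{\mathrm{Haar}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Anticoncentration of Boson Sampling]{Anticoncentration of Boson Sampling in Polylogarithmic Depth}
\author{Claude}
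\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that boson sampling with random beam splitters anticoncentrates in polylogarithmic depth. For any $n \le m$, after $O(m \log^2 m)$ Haar-random gates on uniformly chosen pairs of $m$ modes, the mean collision probability of $n$ photons is asymptotically that of a Haar-random interferometer. When $n$ is a power of $m$, this is best possible up to a factor of $\log m$. The result extends to squeezed inputs, and to gates on any connected graph. It implies that such circuits can be simulated classically in quasi-polynomial time at every fixed rate of photon loss. The proof rests on a Nash-type inequality for Kac's walk on the unitary group, and on a sharp bound for overlaps with displaced thermal states.
\end{abstract}

\maketitle

\section{Introduction}

Boson sampling was proposed by Aaronson and Arkhipov~\cite{AA} as a task which is easy for light and apparently hard for classical computers: send $n$ photons through an interferometer on $m$ modes, and record where they come out. A basic property of the output distribution is \emph{anticoncentration}, which means, roughly, that its collision probability exceeds that of the uniform distribution by at most a polynomial factor. Properties of this type enter the arguments for hardness, and they also govern the effect of noise. In this paper we show that a network of random beam splitters anticoncentrates at polylogarithmic depth.

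For a Haar-random interferometer the situation is well understood. The relevant fourth moment of the permanent was computed in~\cite{AA} in the Gaussian approximation, and the whole range $n \le m$ was treated by Mhiri et al.~\cite{MTM} and by Lim~\cite{Lim}; see~\cite{EID} for the Gaussian variant of the model~\cite{Ham}. A Haar-random interferometer, however, needs order $m^2$ beam splitters, and hence depth of order $m$. Since every layer loses photons, one would like to use far fewer. Go, Oh, Jiang and Jeong~\cite{GOJJ} gave numerical evidence that shallow circuits with non-local gates resemble the Haar ensemble, and an average-case hardness theorem at logarithmic depth was proved in~\cite{GOJ}.

For qubits, anticoncentration in logarithmic depth was proved by Barak, Chou and Gao~\cite{BCG} and by Dalzell, Hunter-Jones and Brand\~ao~\cite{DHB}. Mathur and Kerenidis~\cite{MK} recently obtained such a result for fermions. For bosons we know of no earlier bound at any depth $o(n)$. The proofs for qubits rewrite the second moment as a spin system with positive weights. In linear optics the occupation numbers are unbounded, and the weights have both signs; for example, $\Ex\, u_{11} u_{22} \bar u_{12} \bar u_{21} = -1/6$ for a Haar-random $u \in \UU(2)$. A circuit of random beam splitters is a unitary version of Kac's walk, whose spectral gap~\cite{CCL,Jan,Mas} and mixing time~\cite{Oli} have been much studied. But the initial distance from equilibrium is exponential in $n$, so the gap alone gives a depth at least linear in $n$.

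Let us define the model. For $\Lambda \subset [m] := \{1,\ldots,m\}$, write $\UU(\Lambda)$ for the group of unitary matrices which act only on the coordinates in $\Lambda$.

\begin{defn}[The random circuit on $G$]
Let $G$ be a connected graph on $[m]$, $m \ge 2$, with edge set $E$. A \emph{gate} is obtained by choosing $e \in E$ uniformly, and then a Haar-random element of $\UU(e)$. The \emph{random circuit of size $T$} is the product $U$ of $T$ independent gates.
\end{defn}

The $n$-photon space $\Sym^n = \Sym^n(\CC^m)$ has an orthonormal basis $|\omega\rangle$, indexed by the vectors $\omega \in \{0,1,\ldots\}^m$ with sum $n$. Its dimension is $D := \binom{m+n-1}{n}$, and we write $\Gamma(U)$ for the action of $U$ on it. We consider two input states $\psi$.
\begin{itemize}
\item[$(a)$] \emph{Single photons:} $\psi = |\1_S\rangle$, where $S$ is a uniformly chosen $n$-subset of $[m]$, independent of $U$.
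\item[$(b)$] \emph{Squeezed light:} every mode is in the same squeezed vacuum state, and we condition on the total photon number being $n$, with $n$ even. That is, $\psi = \chi/\|\chi\|$, where $\chi$ is the $n$-photon component of $\exp\big(\frac12 \sum_x (a_x^*)^2\big)|0\rangle$.
\end{itemize}

\begin{defn}[The collision number]
Let $p_{U,\psi}(\omega) := |\langle \omega | \Gamma(U) | \psi \rangle|^2$, and set
$$Z(U,\psi) \,:=\, D \sum_\omega p_{U,\psi}(\omega)^2.$$
We write $Z_T$ for the mean of $Z(U,\psi)$ when $U$ is the random circuit of size $T$, and $Z_\Haar$ for its mean when $U$ is Haar-random in $\UU(m)$.
\end{defn}

Thus $Z(U,\psi) - 1$ is the $\chi^2$-divergence of the output from the uniform distribution. For both inputs $1 \le Z_\Haar \le m^{O(1)}$, as we shall see below, and for single photons $Z_\Haar \le n+1$ by~\cite{Lim}.

The graph enters through the usual congestion parameter. Join each pair of vertices by a simple path, let $\gamma$ be the path which joins a uniformly chosen pair, and define
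$$\tau(G) \,:=\, \min \, \max_{e \in E} \; |E| \cdot \Ex\big[ |\gamma| \, \1_{\{e \in \gamma\}} \big],$$
where the minimum is over the choice of paths. We always have $\tau(G) \ge 1$, with equality for the complete graph. Our main theorem is as follows.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $G$ be a connected graph on $[m]$, let $1 \le n \le m$ and $0 < \eps < 1$, and suppose that
\begin{equation}\label{size}
T \,\ge\, C \, \tau(G) \, m \, \big( \log m \cdot \log 2n + \log (1/\eps) \big).
\end{equation}
Then $|Z_T - Z_\Haar| \le \eps$, for each of the inputs $(a)$ and $(b)$.
\end{thm}

On the complete graph, symmetry allows us to replace $S$ by any fixed set. Running disjoint gates in parallel, we obtain anticoncentration at depth $O(\log^2 m)$ on the complete graph, at depth $O(\log^4 m)$ on the hypercube, and at the nearly diffusive depth $O(s^2 \log^2 m)$ on a box of side $s$ in a fixed dimension. On every graph, order $m \log n$ gates are needed (see Section~\ref{consec}). We have not closed the remaining gap of $\log m$, and we do not treat circuits with a prescribed layout, such as the one in~\cite{GOJJ}.

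Theorem~\ref{main} is deduced from two results, neither of which mentions circuits. The first is an inequality for representations of $\UU(m)$. In any unitary representation, let $\Pi_\Lambda$ be the orthogonal projection onto the $\UU(\Lambda)$-invariant vectors. We abbreviate $\Pi_{xy} = \Pi_{\{x,y\}}$ and $\Pi = \Pi_{[m]}$, and set
$$L \,:=\, \binom{m}{2}^{-1} \sum_{x < y} (I - \Pi_{xy}).$$
Say that a finite-dimensional unitary representation has \emph{degree at most $Q$} if each of its irreducible constituents occurs in some product $\Sym^{r_1} \otimes \Sym^{r_2} \otimes \overline{\Sym^{r_3}} \otimes \overline{\Sym^{r_4}}$ with $r_1 + \cdots + r_4 \le Q$.

\begin{thm}[A Nash inequality for Kac's walk]\label{nash}
There are absolute constants $C_0$ and $m_0$ such that, if $m \ge m_0$ and $j \le m/2$ is a positive integer, then
$$\|\varphi\|^2 \,\le\, \frac{C_0 m}{j} \, \langle \varphi, L \varphi \rangle \,+ \sum_{A \subset [m],\, |A| < j} \big\| \Pi_{[m] \setminus A} \, \varphi \big\|^2$$
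for every vector $\varphi$ in a representation of $\UU(m)$ of degree at most $4m$.
\end{thm}

The case $j = 1$ says that $L$ has a spectral gap of order $1/m$. For larger $j$, the theorem says that a vector either relaxes $j$ times faster than this, or has a substantial component which is invariant under mixing all but $j$ of the modes.

The second result bounds such components for the vectors that concern us. Consider the operators on $\Sym^n \otimes \Sym^n$, with the Hilbert--Schmidt inner product, and let $U$ act on them by conjugation with $\Gamma(U)^{\otimes 2}$. This representation, which we denote by $\pi$, has degree at most $4n$. Define
$$\Delta \,:=\, \sum_\omega |\omega\rangle\langle\omega|^{\otimes 2} \qquad \text{and} \qquad \Theta \,:=\, \Ex\, |\psi\rangle\langle\psi|^{\otimes 2},$$
and set $\kappa(\Delta) := 1$ and $\kappa(\Theta) := (m+1)/D$. For a subspace $W \subset \CC^m$, let $\Pi_{W^\perp}$ be the projection onto the vectors invariant under the unitary group of $W^\perp$.

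\begin{thm}\label{partial}
Let $m \ge 4$ and $n \le m$, and let $v \in \{\Delta, \Theta\}$. For every subspace $W$ of dimension $w \le m/2$,
$$\big\| \Pi_{W^\perp} v \big\| \,\le\, (10m)^{2w+5} \, \kappa(v).$$
\end{thm}

What matters is that the exponent depends only on $w$, and neither on $n$ nor on the position of $W$.

Theorem~\ref{main} has a consequence for photon loss. Suppose that each photon survives independently with probability $\eta < 1$. Go and Jeong~\cite{GJ}, Lim~\cite{Lim}, and Angrisani and Mhiri~\cite{AM} showed that boson sampling with a Haar-random interferometer is then classically simulable, and Lim asked whether structured interferometers can restore hardness. Combining Theorem~\ref{main} with a result of~\cite{AM}, we find that random circuits satisfying~\eqref{size} give at most a quasi-polynomial advantage.

\begin{cor}\label{loss}
Fix $\eta \in (0,1)$ and $b > 0$, and suppose that~\eqref{size} holds with $\eps = 1/2$. With probability at least $1 - m^{-b}$ over $U$ and $S$, single-photon boson sampling with transmission $\eta$ can be simulated classically to any total variation error $\delta \in (0,1)$ in time $(m/\delta)^{O(\log(m/\delta))}$.
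\end{cor}

Section~\ref{sketchsec} outlines the argument. We prove Theorem~\ref{nash} in Section~\ref{nashsec} and Theorem~\ref{partial} in Section~\ref{gausssec}, and combine them in Section~\ref{proofsec}. Section~\ref{consec} contains the lower bound and the proof of Corollary~\ref{loss}, and Section~\ref{opensec} lists some open problems. Inequalities between Hermitian operators are meant in the positive semidefinite order, and $0^0 = 1$.

\section{An outline of the proof}\label{sketchsec}

Averaging $\pi$ over a single gate gives the operator
$$M \,:=\, \frac{1}{|E|} \sum_{e \in E} \Pi_e,$$
which satisfies $0 \le M \le I$ and $M \Pi = \Pi$. Since the gates are independent,
\begin{equation}\label{twocopy}
Z_T \,=\, D \, \langle \Delta, M^T \Theta \rangle \qquad \text{and} \qquad Z_\Haar \,=\, D \, \langle \Pi \Delta, \Pi \Theta \rangle.
\end{equation}
In particular, Theorem~\ref{partial} with $W = \{0\}$ gives $Z_\Haar \le (m+1)(10m)^{10}$ for $m \ge 4$. We shall apply half of the circuit to each of $\Delta$ and $\Theta$, and show that both reach equilibrium.

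\begin{prop}\label{relax}
There is an absolute constant $C'$ such that, for $n \le m$, $0 < \eps < 1$ and $v \in \{\Delta,\Theta\}$, if $t \ge C' \tau(G) m \big( \log m \cdot \log 2n + \log(1/\eps) \big)$ then
$$\| M^t v - \Pi v \|^2 \,\le\, \eps \, \kappa(v)^2.$$
\end{prop}

\subsection{Why a large distance decays quickly}
The vector $M^t v$ is an average of rotations of $v$. Since Theorem~\ref{partial} holds for all $W$, it applies to $M^t v$ at every time. So long as $\|M^t v - \Pi v\| \ge m^{Kj} \kappa(v)$, for a suitable constant $K$, the sum in Theorem~\ref{nash} is therefore negligible, and the distance decays $j$ times faster than the gap would predict. The time spent at level $j$ is thus proportional to $1/j$, and summing over $j$ gives $\log n$ in place of $n$. This use of a Nash inequality follows the pattern familiar from finite Markov chains~\cite{DS2}.

\subsection{Deleting modes}
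As in the work of Janvresse~\cite{Jan} and of Carlen, Carvalho and Loss~\cite{CCL} on the spectral gap, we prove Theorem~\ref{nash} by deleting one coordinate at a time. Here, however, the coordinate is not chosen uniformly. We realize each irreducible representation in a Fock space, using as few quanta as possible, and delete the mode which holds a randomly chosen quantum. Each deletion lowers the total energy by an amount of order $m$, unless the vector is already invariant. A vector of low energy must therefore become invariant after few deletions.

\subsection{Conditioning on a displacement}
To prove Theorem~\ref{partial}, we dominate each isotypic projection by a thermal state which is hotter on $W$ than on $W^\perp$. Such a state can be sampled in two stages: first choose a random displacement along $W$, and then add independent thermal noise in every mode. After conditioning on the first stage, the modes are independent and $W$ has disappeared. What remains is an inequality for a Gaussian vector in $\CC^2$. It is raised to the $m$th power, so we need it with the sharp constant.

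\section{A Nash inequality for Kac's walk}\label{nashsec}

Given $\Lambda \subset [m]$, let $\F_\Lambda$ be the Fock space with four bosons in each mode $x \in \Lambda$, whose annihilation operators are $a_{1x}, a_{2x}, c_{1x}, c_{2x}$. The group $\UU(\Lambda)$ acts by $\Gamma \otimes \Gamma \otimes \overline\Gamma \otimes \overline\Gamma$, and its complexified Lie algebra is spanned by the operators
$$E_{xy} \,=\, X_{xy} - Y_{yx}, \qquad \text{where} \quad X_{xy} = \sum_{i=1}^2 a_{ix}^* a_{iy}, \quad Y_{xy} = \sum_{i=1}^2 c_{ix}^* c_{iy}.$$
Let $q_x$ be the total number of quanta in mode $x$. For $x \ne y$, the operator $q_{xy} := q_x + q_y$ commutes with $\Pi_{xy}$ and $E_{xy}$, and $E_{xy}\Pi_{xy} = 0$.

The operators $J_{ik} := \sum_{x \in \Lambda} a_{ix} c_{kx}$, for $i,k \in \{1,2\}$, commute with $\UU(\Lambda)$ and remove two quanta. Following the terminology of classical invariant theory~\cite{Howe}, we call a vector \emph{harmonic} if it is annihilated by all four of them. The heart of the proof is the following weighted gap inequality.

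\begin{prop}\label{weighted}
There are absolute constants $c_1 > 0$ and $\ell_0$ such that the following holds. Let $|\Lambda| = \ell \ge \ell_0$, and let $\varphi \in \F_\Lambda$ be a harmonic unit vector with exactly $Q \le 8\ell$ quanta. Then
$$\mathcal{E} \,:=\, \sum_{\{x,y\} \subset \Lambda} \big\langle \varphi, \, q_{xy} (I - \Pi_{xy}) \varphi \big\rangle \,\ge\, c_1 \ell Q.$$
\end{prop}

When every mode holds few quanta, this follows from a comparison with the Casimir operator. To deal with crowded modes we need a lemma, which says that a crowded mode and a nearly empty one are far from being in equilibrium with each other.

\begin{lemma}\label{crowded}
For every $\delta > 0$ there exists $k \ge 16$ such that, on the subspace where $q_{xy} > k$,
$$\1\{q_y \le 16\} \,\le\, 2(I - \Pi_{xy}) + 2\delta I.$$
\end{lemma}

\begin{proof}
Write $P = \1\{q_y \le 16\}$. Fix the number of quanta of each of the four kinds in the modes $x,y$, and let $N > 32$ be their sum. This sector of $\F_{\{x,y\}}$ is a subspace of $(\CC^2)^{\otimes N}$, on which $u \in \UU(\{x,y\})$ acts as a tensor product $\hat u$ of copies of $u$ and $\bar u$. The operator $P$ is the restriction of the projection onto the strings in $\{x,y\}^N$ with at most $16$ letters equal to $y$. There are at most $(N+1)^{16}$ such strings, and the entry of $\hat u$ between any two of them has modulus at most $|u_{xx}|^{N-32}$. Therefore
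$$\|P\Pi_{xy}\|^2 \,=\, \|P \Pi_{xy} P\| \,\le\, \int \min\big\{ 1, (N+1)^{16} |u_{xx}|^{N-32} \big\} \, du.$$
By dominated convergence, this is at most $\delta$ for all large $N$. For such $N$ we have $\|P\varphi\| \le \|(I - \Pi_{xy})\varphi\| + \sqrt{\delta}\, \|\varphi\|$, and the lemma follows on squaring.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{weighted}]
Let $k$ be given by Lemma~\ref{crowded} with $\delta = 1/3000$. Set $h_x := q_x \1\{q_x > k\}$ and $h := \sum_x \langle \varphi, h_x \varphi \rangle$, so that $h$ is the mean number of quanta in crowded modes.

\medskip
\noindent \textbf{Claim 1:} $\ell h \le 8 \mathcal{E} + 8 \delta \ell Q$.

\begin{proof}[Proof of Claim 1]
For $x \ne y$, the lemma gives
$$h_x \1\{q_y \le 16\} \,\le\, q_{xy} \1\{q_{xy} > k\} \1\{q_y \le 16\} \,\le\, 2 q_{xy} (I - \Pi_{xy}) + 2 \delta q_{xy}.$$
Take the expectation in $\varphi$ and sum over ordered pairs. Since $Q \le 8\ell$, in every configuration at least $\ell/2$ modes have $q_y \le 16$, and none of these is crowded. The left-hand side thus sums to at least $\ell h/2$. The right-hand side sums to at most $4\mathcal{E} + 4 \delta \ell Q$.
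\end{proof}

\noindent \textbf{Claim 2:} $\sum_{x,y \in \Lambda} \|E_{xy}\varphi\|^2 \ge (\ell - 2) Q$.

\begin{proof}[Proof of Claim 2]
We have $\sum_{x,y} X_{xy}^* Y_{yx} = \sum_{i,i'} J_{ii'}^* J_{ii'}$, so the cross terms vanish, since $\varphi$ is harmonic. Put $V_{ii'} := \sum_x a_{ix}^* a_{i'x}$. The commutation relations give
$$\sum_{x,y} X_{xy}^* X_{xy} \,=\, (\ell - 2) \sum_{i,x} a_{ix}^* a_{ix} + \sum_{i,i'} V_{ii'} V_{ii'}^* \,\ge\, (\ell - 2) \sum_{i,x} a_{ix}^* a_{ix}.$$
The same holds for $Y$ and $c$, and adding the two bounds proves the claim.
\end{proof}

We now bound the sum in Claim 2 from above. If $x \ne y$ then $E_{xy}$ is a sum of four hopping terms, so by Cauchy--Schwarz,
$$E_{xy}^* E_{xy} \,\le\, 4 (q_x q_y + q_x + q_y).$$
Where $q_{xy} \le 2k$, the right-hand side is at most $(2k+4) q_{xy}$, and we may insert a factor $I - \Pi_{xy}$ because $E_{xy} \Pi_{xy} = 0$. Where $q_{xy} > 2k$, the larger of $q_x$ and $q_y$ exceeds $k$. Hence
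$$E_{xy}^* E_{xy} \,\le\, (2k+4) \, q_{xy} (I - \Pi_{xy}) + 4 h_x (q_y + 2) + 4 h_y (q_x + 2).$$
The terms with $x \ne y$ therefore contribute at most $(4k+8)\mathcal{E} + 8(Q + 2\ell) h$. On the diagonal we have $E_{xx}^2 \le q_x^2 \le k q_x + Q h_x$. Using $Q \le 8\ell$ and the two claims, we obtain
$$(\ell - 2 - k) Q \,\le\, (4k+8) \mathcal{E} + 88 \ell h \,\le\, (4k + 712) \mathcal{E} + 704 \, \delta \ell Q.$$
Since $704\delta < 1/4$, the proposition holds with $\ell_0 = 4k + 8$ and $c_1 = 1/(8k + 1424)$.
\end{proof}

We can now carry out the deletion argument.

\begin{proof}[Proof of Theorem~\ref{nash}]
Let $m_0 := 2\ell_0$, and write $H_\Lambda := \sum_{\{x,y\} \subset \Lambda} (I - \Pi_{xy})$. We prove by induction on $j \ge 0$ that, if $|\Lambda| \ge m/2 + j - 1$, then
\begin{equation}\label{induct}
j \|\varphi\|^2 - \frac{2}{c_1 m} \langle \varphi, H_\Lambda \varphi \rangle \,\le\, j \sum_{A \subset \Lambda,\, |A| < j} \big\| \Pi_{\Lambda \setminus A}\, \varphi \big\|^2
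\end{equation}
in every representation of $\UU(\Lambda)$ of degree at most $4m$. Taking $\Lambda = [m]$ then gives the theorem with $C_0 = 1/c_1$.

The case $j = 0$ is clear, so let $j \ge 1$. Every operator in~\eqref{induct} preserves every subrepresentation, so we may assume that the representation is irreducible. If it is trivial then the term $A = \emptyset$ suffices. Otherwise, embed it isometrically in the subspace of $\F_\Lambda$ with exactly $Q$ quanta, where $Q$ is as small as possible. Then $1 \le Q \le 4m \le 8|\Lambda|$. By Schur's lemma and the minimality of $Q$, each $J_{ik}$ vanishes on the image, so $\varphi$ is harmonic.

Set $R_x := (q_x/Q)^{1/2}$. This operator commutes with $\UU(\Lambda \setminus \{x\})$, and $\sum_x R_x^2 = I$ on the subspace with $Q$ quanta. Moreover,
\begin{align*}
\sum_{x \in \Lambda} \big\langle R_x \varphi, H_{\Lambda \setminus \{x\}} R_x \varphi \big\rangle
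&\,=\, \sum_{\{y,z\} \subset \Lambda} \Big\langle \varphi, \Big( 1 - \frac{q_{yz}}{Q} \Big) (I - \Pi_{yz}) \varphi \Big\rangle \\
&\,\le\, \langle \varphi, H_\Lambda \varphi \rangle - \frac{c_1 m}{2} \|\varphi\|^2,
\end{align*}
by Proposition~\ref{weighted}, since $|\Lambda| \ge m/2$. The left-hand side of~\eqref{induct} is therefore at most
$$\sum_{x \in \Lambda} \Big( (j-1) \|R_x \varphi\|^2 - \frac{2}{c_1 m} \big\langle R_x \varphi, H_{\Lambda \setminus \{x\}} R_x \varphi \big\rangle \Big).$$
As a representation of $\UU(\Lambda \setminus \{x\})$, the subspace with $Q$ quanta has degree at most $4m$, so the induction hypothesis applies to each term. Adding $x$ to the deleted set, and commuting $R_x$ past the projection, we bound the last display by
$$(j-1) \sum_{1 \le |A| < j} \; \sum_{x \in A} \big\| R_x \Pi_{\Lambda \setminus A} \, \varphi \big\|^2 \,\le\, j \sum_{|A| < j} \big\| \Pi_{\Lambda \setminus A} \, \varphi \big\|^2.$$
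This completes the induction.
\end{proof}

\section{Gaussian envelopes}\label{gausssec}

In this section we prove Theorem~\ref{partial}. We write $\alpha \sim \mathcal{N}(\xi,N)$ if $\alpha - \xi$ is a circularly symmetric complex Gaussian vector with covariance matrix $N$.

\begin{defn}[Envelopes]
A function $g \colon \CC^2 \to [0,\infty)$ is an \emph{envelope} if
$$\Ex\, g(\alpha) \,\le\, \det(I + 2N)^{-1/2} \qquad \text{whenever } \alpha \sim \mathcal{N}(\xi,N),$$
for every $\xi \in \CC^2$ and every $N \ge 0$.
\end{defn}

\subsection{Three envelopes}
We need one envelope for the output, and one for each input.

\begin{lemma}\label{three}
For every $\nu \in [0,1]$, the following functions are envelopes:
\begin{gather*}
g_1(\alpha) = e^{-|\alpha|^2} \sum_{q \ge 0} \frac{|\alpha_1 \alpha_2|^{2q}}{q!^2}, \qquad
g_2(\alpha) = e^{-|\alpha|^2} \big( 1 - \nu^2 + (1+\nu)^2 |\alpha_1 \alpha_2|^2 \big), \\
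g_3(\alpha) = e^{-|\alpha|^2} \big| e^{(\alpha_1^2 + \alpha_2^2)/2} \big|^2 = e^{-2 |\im \alpha|^2}.
\end{gather*}
\end{lemma}

\begin{proof}
We use the standard formula
\begin{equation}\label{gauss}
\Ex\, e^{-\alpha^* K \alpha} \,=\, \det(I + NK)^{-1} \exp\big( - \xi^* K (I + NK)^{-1} \xi \big),
\end{equation}
valid when $K + K^* \ge 0$. The exponential has modulus at most $1$. Indeed, with $\zeta = (I + NK)^{-1} \xi$, its exponent is $-\zeta^* K \zeta - (K\zeta)^* N (K\zeta)$.

The function $g_1(\alpha)$ is the average of $e^{-\alpha^* K \alpha}$ over $\theta \in [0,2\pi]$, where $K = \operatorname{diag}(1 - e^{i\theta}, 1 - e^{-i\theta})$. The real part of $\det(I + NK)$ is $1 + \lambda(1 - \cos\theta)$, where $\lambda = \tr N + 2 \det N$. Hence
$$\Ex\, g_1(\alpha) \,\le\, \frac{1}{2\pi} \int_0^{2\pi} \frac{d\theta}{1 + \lambda(1 - \cos\theta)} \,=\, \frac{1}{\sqrt{1 + 2\lambda}} \,=\, \det(I + 2N)^{-1/2}.$$

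For $g_3$, note that $\im \alpha$ is a real Gaussian vector with covariance $\frac12 \re N$, the real part being taken entrywise. Thus $\Ex\, g_3(\alpha) \le \det(I + 2 \re N)^{-1/2}$, and $\det(I + 2\re N) = \det(I + 2N) + 4 (\im N_{12})^2$.

It remains to treat $g_2$. Tilting the law of $\alpha$ by $e^{-|\alpha|^2}$ gives $\mathcal{N}(z,B)$, where $B = N(I+N)^{-1}$ and $z = (I - B)\xi$. Set $r := |z|^2$ and $\sigma := \frac12 \tr B^2$, and choose $\beta \in [0,1)$ with $z^* B z = \beta r$. By~\eqref{gauss}, the AM--GM inequality and Jensen's inequality,
$$\det(I + 2N)^{1/2} \, \Ex\, e^{-|\alpha|^2} \,=\, \det(I - B^2)^{1/2} \, e^{-z^* (I-B)^{-1} z} \,\le\, (1 - \sigma) \, e^{-r/(1-\beta)}.$$
Let $Y$ be the mean of $|\alpha_1\alpha_2|^2$ under the tilted law. It suffices to show that
\begin{equation}\label{goal}
\Xi \,:=\, (1+\nu)(1 - \sigma) \big( 1 - \nu + (1+\nu) Y \big) \,\le\, e^{r/(1-\beta)}.
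\end{equation}
Put $s := (B_{11} - B_{22})/2$ and $t := (|z_1|^2 - |z_2|^2)/2$. By Wick's formula,
\begin{align*}
Y &\,=\, \big( B_{11} + |z_1|^2 \big)\big( B_{22} + |z_2|^2 \big) + |B_{12}|^2 + 2 \re \big( B_{12} \bar z_1 z_2 \big) \\
&\,=\, \sigma + \beta r + \frac{r^2}{4} + t^2 - 2(s+t)^2.
\end{align*}
Now $t^2 \le r^2/4$, and also $t^2 - 2(s+t)^2 = 2s^2 - (t + 2s)^2 \le 2s^2 \le \sigma$. We use one of these bounds in each of two cases.

\medskip
\noindent \textbf{Case 1:} $r \le 1$.

\medskip
We have $Y \le \sigma + y$, where $y = \beta r + r^2/2$. The numbers $(1+\nu)(1-\sigma)$ and $1 - \nu + (1+\nu)(\sigma + y)$ have sum at most $2 + 2y$, so $\Xi \le (1+y)^2$. Setting $x = r/(2 - 2\beta)$, we have
$$x + \frac{x^2}{2} - y \,\ge\, \frac{r}{8} \Big( 4(1 - \beta + \beta^2) - r(3 - 2\beta) \Big) \,\ge\, \frac{r}{8} \big( 1 - 2\beta + 4\beta^2 \big) \,\ge\, 0.$$
Thus $1 + y \le e^x$, which gives~\eqref{goal}.

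\medskip
\noindent \textbf{Case 2:} $r \ge 1$.

\medskip
We have $Y \le 2\sigma + y$, where now $y = \beta r + r^2/4$. The numbers $2(1+\nu)(1-\sigma)$ and $1 - \nu + (1+\nu)(2\sigma + y)$ have sum at most $4 + 2y$, so
$$\Xi \,\le\, \frac12 (2+y)^2 \,\le\, \frac12 \Big( 2 + \frac{r^2}{4} \Big)^2 e^{\beta r}.$$
The function $\frac12 (2 + r^2/4)^2 e^{-r}$ is decreasing, and equals $81/(32e) < 1$ at $r = 1$. Hence $\Xi \le e^{(1+\beta) r}$, and~\eqref{goal} follows.
\end{proof}

\subsection{From envelopes to partial averages}
We regard $\Sym^n \otimes \Sym^n$ as a subspace of the Fock space of $\CC^m \otimes \CC^2$. For $\alpha = (\alpha_x)_{x \in [m]} \in (\CC^2)^m$, let $|\alpha\rangle$ be the normalized coherent state. We recall the description of thermal states as mixtures of coherent states (see~\cite{MW}, for example): if $0 \le \mathbf{B} < I$, then its second quantization is
\begin{equation}\label{thermal}
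\Gamma(\mathbf{B}) \,=\, \det(I - \mathbf{B})^{-1} \, \Ex\, |\alpha\rangle\langle\alpha|, \qquad \alpha \sim \mathcal{N}\big( 0, \mathbf{B}(I - \mathbf{B})^{-1} \big).
\end{equation}
Say that an operator $v \ge 0$ on $\Sym^n \otimes \Sym^n$ \emph{lies under} $g$ if, for every $\alpha$,
$$\langle \alpha | v | \alpha \rangle \,\le\, \frac{1}{(2\pi)^2} \iint \prod_{x=1}^m g\big( e^{i\theta_1} \alpha_{x,1}, \, e^{i\theta_2} \alpha_{x,2} \big) \, d\theta_1 d\theta_2.$$

\begin{lemma}\label{under}
Let $m \ge 4$ and $n \le m$, and suppose that $v$ lies under an envelope. Then $\|\Pi_{W^\perp} v\| \le (10m)^{2w+5}$ for every subspace $W$ of dimension $w \le m/2$.
\end{lemma}

\begin{proof}
Let $\ell = m - w$. By the Cauchy formula (see~\cite{GW}), the Fock space of $W^\perp \otimes \CC^2$ is $\bigoplus_\mu V_\mu \otimes V'_\mu$. Here $\mu = (\mu_1,\mu_2)$ ranges over partitions with at most two parts, and $V_\mu$ and $V'_\mu$ are the irreducible representations of $\UU(\ell)$ and $\UU(2)$ with highest weight $\mu$. We have $\dim V'_\mu = \mu_1 - \mu_2 + 1$, and
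$$d_\mu \,:=\, \dim V_\mu \,=\, \frac{\mu_1 - \mu_2 + 1}{\mu_1 + 1} \binom{\ell + \mu_1 - 1}{\mu_1} \binom{\ell + \mu_2 - 2}{\mu_2}.$$
Let $P_\mu$ be the projection onto the summand $\mu$, tensored with the identity on the Fock space of $W \otimes \CC^2$. By Schur's lemma, $\Pi_{W^\perp} v = \bigoplus_\mu d_\mu^{-1} I_{V_\mu} \otimes v_\mu$, where $v_\mu \ge 0$ has trace $\tr(v P_\mu)$. Consequently
\begin{equation}\label{schur}
\|\Pi_{W^\perp} v\|^2 \,\le\, \sum_\mu \frac{\tr(v P_\mu)^2}{d_\mu}.
\end{equation}
Only partitions with $\mu_1 + \mu_2 \le 2m$ contribute, and there are at most $9m^2$ of these.

Fix such a $\mu$, and put $b_i := \big( \mu_i / (\ell + \mu_i) \big)^{1/2}$, so that $b_i < 9/10$. Let $u \in \UU(2)$ be Haar-random, and set
$$B := u \operatorname{diag}(b_1,b_2) \, u^*, \qquad \mathbf{B} := I_{W^\perp} \otimes B \,\oplus\, \vartheta I_{W \otimes \CC^2}, \qquad \vartheta := 1 - \frac{1}{10m}.$$
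Averaged over $u$, the action of $B$ on $V'_\mu$ is a scalar. This scalar is the normalized character, and so is at least $b_1^{\mu_1} b_2^{\mu_2}/(3m)$. Also $\Gamma(\vartheta I) \ge 1/2$ on states with at most $2m$ photons. It follows that
\begin{equation}\label{dominate}
\tr(v P_\mu) \,\le\, 6m \, b_1^{-\mu_1} b_2^{-\mu_2} \, \Ex \tr\big( v \, \Gamma(\mathbf{B}) \big).
\end{equation}

Given $u$, let $\alpha$ be the Gaussian vector in~\eqref{thermal}, and let $N = B(I-B)^{-1}$. The unconditional law of $\alpha$ is invariant under $\UU(2)$, and in particular under the two phase rotations. Thus, if $v$ lies under the envelope $g$, then $\Ex \langle \alpha | v | \alpha \rangle \le \Ex \prod_x g(\alpha_x)$.

Since $B \le \vartheta I$, the covariance of $\alpha$ given $u$ is at least $I_m \otimes N$. We may therefore choose $\alpha$ in two stages: first a Gaussian vector $\xi \in W \otimes \CC^2$, and then independent vectors $\alpha_x \sim \mathcal{N}(\xi_x, N)$. Conditioning on $u$ and $\xi$, we obtain
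$$\Ex \prod_x g(\alpha_x) \,\le\, \det(I + 2N)^{-m/2} \,\le\, \det(I + 2N)^{-\ell/2}.$$
Now $\det(I - \mathbf{B}) = \det(I - B)^\ell (10m)^{-2w}$, and $(I-B)^2 (I + 2N) = I - B^2$. Substituting into~\eqref{dominate} and squaring gives
$$\tr(v P_\mu)^2 \,\le\, 36 m^2 (10m)^{4w} \prod_{i=1}^2 b_i^{-2\mu_i} (1 - b_i^2)^{-\ell}.$$
The $i$th factor is at most $(\ell + \mu_i + 1) \binom{\ell + \mu_i}{\mu_i}$, because $\mu_i$ is a mode of the binomial distribution with parameters $\ell + \mu_i$ and $b_i^2$. By the formula for $d_\mu$, the product is at most $(4m)^6 d_\mu$. The right-hand side of~\eqref{schur} is hence at most $324 m^4 (4m)^6 (10m)^{4w} \le (10m)^{4w + 10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{partial}]
By Lemmas~\ref{three} and~\ref{under}, it is enough to show that $v/\kappa(v)$ lies under $g_1$, $g_2$ or $g_3$. For $v = \Delta$, the quantity $\langle \alpha | \Delta | \alpha \rangle$ is a sum of some of the terms in the expansion of $\prod_x g_1(\alpha_x)$.

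For input $(a)$, take $\nu = n/m$. Expanding $\prod_x g_2(\alpha_x)$, and keeping the terms in which the second summand is chosen exactly $n$ times, we see that $\lambda \Theta$ lies under $g_2$, where
$$\lambda \,=\, \binom{m}{n} (1 - \nu^2)^{m-n} (1+\nu)^{2n} \,=\, \binom{m}{n} \nu^n (1-\nu)^{m-n} \cdot \frac{(1+\nu)^{m+n}}{\nu^n}.$$
The first factor is at least $1/(m+1)$, and the second is at least $\binom{m+n}{n} \ge D$. So $\lambda \ge 1/\kappa(\Theta)$.

For input $(b)$, Parseval's identity in $(\theta_1,\theta_2)$ shows that $|\chi\rangle\langle\chi|^{\otimes 2} = \|\chi\|^4 \Theta$ lies under $g_3$. Let $e_i$ be the coefficient of $s^i$ in $(1-s)^{-m/2}$, so that $\|\chi\|^2 = e_{n/2}$. The ratio $e_{i+1}/e_i = (m/2 + i)/(i+1)$ is non-increasing, and therefore
$$D \,=\, \sum_{i=0}^n e_i e_{n-i} \,\le\, (n+1) \, e_{n/2}^2 \,\le\, (m+1) \|\chi\|^4.$$
Thus $\|\chi\|^4 \ge 1/\kappa(\Theta)$, as required.
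\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofsec}

We first pass from $G$ to the complete graph, using the path method of Diaconis and Saloff-Coste~\cite{DS1}.

\begin{lemma}\label{compare}
$L \le 4 \tau(G) (I - M)$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_r$ be the edges of the path from $x$ to $y$, and let $\sigma_i$ be the action of the transposition along $e_i$. Since $\sigma_i \Pi_{e_i} = \Pi_{e_i}$, we have $\|\varphi - \sigma_i \varphi\| \le 2 \|(I - \Pi_{e_i})\varphi\|$. Moreover $\Pi_{xy} = \sigma^{-1} \Pi_{e_r} \sigma$, where $\sigma = \sigma_{r-1} \cdots \sigma_1$. Hence
$$\|(I - \Pi_{xy})\varphi\| \,\le\, \|(I - \Pi_{e_r})\varphi\| + \|\varphi - \sigma\varphi\| \,\le\, 2 \sum_{i=1}^r \|(I - \Pi_{e_i})\varphi\|.$$
Square this, apply Cauchy--Schwarz, and average over $\{x,y\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{relax}]
Since $G$ is connected, the groups $\UU(e)$ generate $\UU(m)$, so $\|M - \Pi\| < 1$. This settles the finitely many cases with $m < m_0$, provided that $C'$ is large. We assume from now on that $m \ge m_0$.

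Write $\kappa = \kappa(v)$ and $f_t = M^t v - \Pi v$, and set
$$\rho := (10m)^{11}, \qquad \lambda := 8 C_0 \tau(G) m, \qquad y_t := \|f_t\|^2/\kappa^2.$$
The sequence $y_t$ is non-increasing. Since $\|\Delta\|^2 = D$ and $\|\Theta\| \le 1$, we have $y_0 \le D^2 \le \min\{ m^{2n}, 16^m \}$. The level $j_t := \max\{ 1, \lfloor \log_\rho y_t \rfloor \}$ is therefore at most $\min\{n, m/2\}$.

\medskip
\noindent \textbf{Claim:} $y_{t+1} \le e^{-j_t/\lambda} \, y_t$.

\begin{proof}[Proof of claim]
Let $j = j_t$. We have $M^t v = \Ex\, \pi(U) v$, where $U$ is the random circuit of size $t$. Also $\Pi_{[m] \setminus A} \, \pi(U) = \pi(U) \Pi_{W^\perp}$, where $W = U^{-1} \CC^A$. So if $|A| < j$ then, by Theorem~\ref{partial},
$$\big\| \Pi_{[m] \setminus A} f_t \big\| \,\le\, \big\| \Pi_{[m] \setminus A} M^t v \big\| \,\le\, (10m)^{2|A| + 5} \kappa.$$
If $j \ge 2$, it follows that
$$\sum_{|A| < j} \big\| \Pi_{[m] \setminus A} f_t \big\|^2 \,\le\, \kappa^2 \sum_{w = 0}^{j-1} (10m)^{5w + 10} \,\le\, \frac{\rho^j \kappa^2}{2} \,\le\, \frac{\|f_t\|^2}{2}.$$
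If $j = 1$, the sum is zero, because $\Pi f_t = 0$. In both cases Theorem~\ref{nash} and Lemma~\ref{compare} give $\langle f_t, (I - M) f_t \rangle \ge (j/\lambda) \|f_t\|^2$. Finally $\|f_{t+1}\|^2 \le \langle f_t, M f_t \rangle$, since $0 \le M \le I$.
\end{proof}

By the claim, at most $1 + \lambda \log \rho / j$ steps are spent at each level $j \ge 2$. After $n + \lambda \log \rho \cdot \log n$ steps we therefore have $y_t < \rho^2$. A further $\lceil \lambda ( 2 \log \rho + \log(1/\eps) ) \rceil$ steps bring $y_t$ below $\eps$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $T = t + t'$, where $t = \lfloor T/2 \rfloor$. If $C$ is large enough, then Proposition~\ref{relax} applies to both $t$ and $t'$, with $\eps/(m+1)$ in place of $\eps$. By~\eqref{twocopy} and Cauchy--Schwarz,
$$|Z_T - Z_\Haar| \,=\, D \, \big| \big\langle M^t \Delta - \Pi \Delta, \, M^{t'} \Theta - \Pi \Theta \big\rangle \big| \,\le\, D \, \kappa(\Delta) \kappa(\Theta) \, \frac{\eps}{m+1} \,=\, \eps,$$
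as claimed.
\end{proof}

\section{Depth, a lower bound, and photon loss}\label{consec}

We begin by justifying the statements about depth made in the Introduction. On the box $[s]^d$, route each pair one coordinate at a time. Every path has length at most $ds$, and every edge lies on at most $s^{d+1}$ paths, so $\tau \le 4 d^2 s^2$. The hypercube is the case $s = 2$. The following standard observation converts size into depth.

\begin{obs}
If the maximum degree of $G$ is at most $K$ times its average degree, then with probability at least $1 - 1/m$, the random circuit of size $T$ has depth $O(KT/m + \log m)$.
\end{obs}

\begin{proof}
The depth is the length of the longest subsequence of gates in which consecutive gates share a mode. A gate meets a given edge with probability at most $4K/m$. So the expected number of such subsequences of length $r+1$ is at most $T (eT/r)^r (4K/m)^r$. This is at most $1/m$ once $r \ge \max\{ 8eKT/m, \log_2(Tm) \}$.
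\end{proof}

Next, we show that order $m \log n$ gates are necessary.

\begin{prop}
Let $m \ge 8$ and $T \le \frac14 m \log n$. For every graph $G$, the input $(a)$ satisfies $Z_T \ge 3^{(n^{1/3} - 1)/2}$.
\end{prop}

\begin{proof}
Let $X$ be the number of modes in $S$ which no gate touches. By convexity, $\Ex X \ge n (1 - 2/m)^T \ge n^{1/3}$. Every possible output has exactly one photon in each of these modes. Pair these modes up, and note that each pair can hold two photons in three ways. It follows that $p_{U,\psi}$ is supported on at most $3^{-\lfloor X/2 \rfloor} D$ outcomes. Thus $Z(U,\psi) \ge 3^{(X-1)/2}$, and Jensen's inequality completes the proof.
\end{proof}

For the last deduction we need the following theorem. We state only the case of single photons and pure loss.

\begin{thm}[Angrisani and Mhiri~{\cite[Theorem~III.2]{AM}}]\label{AMthm}
Fix $\eta \in (0,1)$, and let $\psi$ consist of one photon in each of $n \le m$ modes. If $Z(U,\psi) \le m^{O(1)}$, then the output distribution with transmission $\eta$ can be sampled classically to any total variation error $\delta \in (0,1)$ in time $(m/\delta)^{O(\log(m/\delta))}$.
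\end{thm}

\begin{proof}[Proof of Corollary~\ref{loss}]
By Theorem~\ref{main} we have $Z_T \le Z_\Haar + 1 \le m^{O(1)}$. By Markov's inequality, $Z(U,\psi) \le m^b Z_T$ with probability at least $1 - m^{-b}$. On this event Theorem~\ref{AMthm} applies.
\end{proof}

\section{Open problems}\label{opensec}

\subsection{The optimal depth}
Our upper bound exceeds the lower bound by a factor of $\log m$, which comes from the cost $m^{O(1)}$ that we pay for each deleted mode. We expect the lower bound to give the right order.

\begin{conj}
On the complete graph, $O(m \log m)$ gates suffice to make $Z_T - Z_\Haar \to 0$, uniformly in $n \le m$.
\end{conj}

\subsection{Prescribed layouts and inputs}
The proof uses the random placement of the gates, through the operator $M$. On a general graph it also uses the random choice of $S$, which is what lets all $m$ modes share one envelope.

\begin{qu}
Does an analogue of Theorem~\ref{main} hold for brickwork circuits, or for the architecture of~\cite{GOJJ}, with single photons in a fixed set of modes?
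\end{qu}

\subsection{Simulation under loss}
For Haar-random interferometers, the algorithms of~\cite{AM,GJ,Lim} run in polynomial time. Corollary~\ref{loss} gives only a quasi-polynomial bound, and says nothing about circuits too shallow to anticoncentrate.

\begin{qu}
At a fixed transmission, can the circuits of Theorem~\ref{main} be simulated in polynomial time? Is there a constant $\eta_0 > 0$ below which \emph{every} interferometer can be simulated in quasi-polynomial time?
\end{qu}

\begin{thebibliography}{99}

\bibitem{AA} S.~Aaronson and A.~Arkhipov, The computational complexity of linear optics, \emph{Theory Comput.}, \textbf{9} (2013), 143--252.

\bibitem{AM} A.~Angrisani and H.~Mhiri, Polynomial-time classical simulation of boson and fermion sampling under thermal loss, arXiv:2611.08444.

\bibitem{BCG} B.~Barak, C.-N.~Chou and X.~Gao, Spoofing linear cross-entropy benchmarking in shallow quantum circuits, \emph{Innovations in Theoretical Computer Science (ITCS)}, 2021.

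\bibitem{CCL} E.A.~Carlen, M.C.~Carvalho and M.~Loss, Determination of the spectral gap for Kac's master equation and related stochastic evolution, \emph{Acta Math.}, \textbf{191} (2003), 1--54.

\bibitem{DHB} A.M.~Dalzell, N.~Hunter-Jones and F.G.S.L.~Brand\~ao, Random quantum circuits anticoncentrate in log depth, \emph{PRX Quantum}, \textbf{3} (2022), 010333.

\bibitem{DS1} P.~Diaconis and L.~Saloff-Coste, Comparison techniques for random walk on finite groups, \emph{Ann. Probab.}, \textbf{21} (1993), 2131--2156.

\bibitem{DS2} P.~Diaconis and L.~Saloff-Coste, Nash inequalities for finite Markov chains, \emph{J. Theoret. Probab.}, \textbf{9} (1996), 459--510.

\bibitem{EID} A.~Ehrenberg, J.T.~Iosue, A.~Deshpande, D.~Hangleiter and A.V.~Gorshkov, Transition of anticoncentration in Gaussian boson sampling, \emph{Phys. Rev. Lett.}, \textbf{134} (2025), 140601.

\bibitem{GJ} B.~Go and H.~Jeong, Polynomial-time classical simulation of BosonSampling under any constant-fraction photon loss, arXiv:2610.27065.

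\bibitem{GOJ} B.~Go, C.~Oh and H.~Jeong, On computational complexity and average-case hardness of shallow-depth boson sampling, arXiv:2405.01786.

\bibitem{GOJJ} B.~Go, C.~Oh, L.~Jiang and H.~Jeong, Exploring shallow-depth boson sampling: toward a scalable quantum advantage, \emph{Phys. Rev. A}, \textbf{109} (2024), 052613.

\bibitem{GW} R.~Goodman and N.R.~Wallach, Symmetry, Representations, and Invariants, Springer, 2009.

\bibitem{Ham} C.S.~Hamilton, R.~Kruse, L.~Sansoni, S.~Barkhofen, C.~Silberhorn and I.~Jex, Gaussian boson sampling, \emph{Phys. Rev. Lett.}, \textbf{119} (2017), 170501.

\bibitem{Howe} R.~Howe, Remarks on classical invariant theory, \emph{Trans. Amer. Math. Soc.}, \textbf{313} (1989), 539--570.

\bibitem{Jan} E.~Janvresse, Spectral gap for Kac's model of Boltzmann equation, \emph{Ann. Probab.}, \textbf{29} (2001), 288--304.

\bibitem{Lim} Y.~Lim, Boson sampling is fragile to loss, arXiv:2611.01434.

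\bibitem{MW} L.~Mandel and E.~Wolf, Optical Coherence and Quantum Optics, Cambridge University Press, 1995.

\bibitem{Mas} D.K.~Maslen, The eigenvalues of Kac's master equation, \emph{Math. Z.}, \textbf{243} (2003), 291--331.

\bibitem{MK} Mathur and Kerenidis, preprint on logarithmic-depth fermion sampling (2026), as described in~\cite[Section~III]{AM}.

\bibitem{MTM} H.~Mhiri, H.~Thomas, L.~Monbroussou, U.~Chabaud, Z.~Holmes and E.~Kashefi, Boson sampling beyond the dilute regime: second moments and anti-concentration, arXiv:2604.14323.

\bibitem{Oli} R.I.~Oliveira, On the convergence to equilibrium of Kac's random walk on matrices, \emph{Ann. Appl. Probab.}, \textbf{19} (2009), 1200--1231.

\end{thebibliography}

\end{document}
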